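\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\PsDO}{\Psi\mathrm{DO}_{cl}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Rg}{\operatorname{Rg}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\sign}{\operatorname{sign}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{pro}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Eigenspaces on K\"ahler manifolds]
{On the eigenspaces of geometric operators on K\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jakobson, Strohmaier and Zelditch found the asymptotic multiplicities of the
irreducible representations of the K\"ahler Lie superalgebra in the eigenspaces
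of the Hodge Laplacian. We prove their theorem without microlocal analysis.
In each eigenspace these multiplicities are fixed alternating sums of the
numbers of eigenforms of each degree, so the ordinary Weyl law suffices.
We also derive their quantum ergodicity theorems for forms and for
Spin$^{\C}$-Dirac operators from one commutator argument, which needs neither
Egorov's theorem nor ergodic states on $C^*$-algebras.
\end{abstract}

\maketitle

\section{Introduction}

On a closed Riemannian manifold with ergodic geodesic flow, almost all
eigenfunctions of the Laplacian equidistribute in phase space
\cite{Sh,Z87,CdV}. For eigenforms and eigenspinors the relevant dynamics is
the frame flow \cite{JS}. On a K\"ahler manifold this flow preserves the
complex structure, and the Laplacian on forms has a corresponding symmetry:
it commutes with a Lie superalgebra $\mathfrak g$ built from $\partial$,
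$\bar\partial$ and the Lefschetz operator.

Jakobson, Strohmaier and Zelditch \cite{JSZ} proved that the irreducible
representations of $\mathfrak g$ occur in the eigenspaces, on average, in the
same proportions as in the exterior algebra at a point. They also proved that
ergodicity of the unitary frame flow implies quantum ergodicity once the
symmetry is taken into account. These are Theorems 4.1, 5.2 and 6.2 of
\cite{JSZ}; see \cite{St} for a survey. We give simpler proofs of all three,
under the same hypotheses. No result of \cite{JSZ} is assumed.

In \cite{JSZ} the multiplicity theorem is proved by writing the isotypic
projections as polynomials in a pseudodifferential Casimir operator,
identifying their symbols, and applying a Tauberian theorem to a microlocal
heat trace. Our observation is that the degree of forms already detects the
multiplicities. If an eigenspace with positive eigenvalue contains $d_r$
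independent $r$-forms, then the $k$-th irreducible representation occurs in it
exactly
\begin{equation}\label{intro}
 d_s-2d_{s-1}+2d_{s-2}-\cdots,\qquad s=\dim_\C X-1-k,
\end{equation}
times. The same formula holds in the exterior algebra at a point, and the
theorem follows at once from Weyl's law for $r$-forms. The limit comes out in
closed form, and any remainder estimate in Weyl's law carries over.

The quantum ergodicity theorems of \cite{JSZ} use a matrix-valued Egorov
theorem, an ergodic decomposition of the tracial state, and the adaptation in
\cite{JS} of the theory of $C^*$-dynamical systems of \cite{Z96}. We instead
subtract from the observable an explicit commutator with the Laplacian. This
leaves the diagonal matrix elements unchanged and replaces the symbol by its
time average.

Several ingredients come from earlier work. The transversal Lefschetz operator
and the resulting classification of representations are due to \cite{JSZ}; we
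include a short proof. Reading off multiplicities from characters is
classical, and \eqref{intro} is an analogue of the formula $b_r-b_{r-2}$ for
primitive Betti numbers. The closest work on individual eigenspaces is that of
Arapura \cite{Ar}, who obtains inequalities among the $d_r$ from the Hodge and
Lefschetz decompositions. Bounding the quantum variance by a time average goes
back to \cite{Sh,Z87,CdV}, and the use of Schur's lemma on the frame bundle is
taken from \cite{JS,JSZ}. Commutators replace Egorov's theorem, for
sub-Riemannian Laplacians, in the work of Colin de Verdi\`ere, Hillairet and
Tr\'elat \cite[\S6.2]{CHT}.

The proof of the multiplicity theorem is complete at the end of
Section~\ref{sec:mult}. Frame flows and pseudodifferential operators are
needed only in the last two sections.

\section{K\"ahler manifolds and unitary frames}\label{sec:frames}

Let $(X,\omega)$ be a compact K\"ahler manifold of complex dimension $m$, and
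let $\wedge^*X$ be its bundle of complex forms. A unitary frame at $x$ is an
orthonormal basis $(z_1,\dots,z_m)$ of $\wedge^{1,0}_xX$. It identifies
$\wedge^*_xX$ with the exterior algebra $\wedge^*\C^{2m}$ on the orthonormal
generators $z_1,\dots,z_m,\bar z_1,\dots,\bar z_m$, and
\[
 \omega=\I\sum_{j=1}^m z_j\wedge\bar z_j .
\]
The unitary frames form a principal $U(m)$-bundle $U_mX$ over $X$. Sending a
frame to $\xi=(z_1+\bar z_1)/\sqrt2$ makes $U_mX$ a principal $U(m-1)$-bundle
over the unit cotangent bundle $T_1^*X$.

The $U(m)$-frame flow $\Phi_t$ moves a frame by parallel transport along the
geodesic determined by $\xi$. It commutes with $U(m-1)$. The flow and the
group both preserve the probability measure $\nu$ given by Liouville measure
on $T_1^*X$ and Haar measure on the fibers. Ergodicity always refers to $\nu$.
For examples in negative curvature see \cite{BrG,CLMS}.

\section{The Hodge Laplacian and its symmetry algebra}

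Let $\Delta$ be the Hodge Laplacian and $\mathcal E_\lambda$ its eigenspace
with eigenvalue $\lambda$. Negative powers of operators are defined to be zero
on the kernel. Put
\[
 L=\omega\wedge{},\qquad H=[L^*,L],\qquad
 a=\sqrt2\,\Delta^{-1/2}\partial,\qquad
 \bar a=\sqrt2\,\Delta^{-1/2}\bar\partial .
\]
By the K\"ahler identities \cite[\S\S1.2, 3.1]{Hu}, $H=m-r$ on $r$-forms, these
operators and their adjoints commute with $\Delta$, and on
$\mathcal E_\lambda$ with $\lambda>0$ we have
\begin{gather}
 a^2=\bar a^2=\{a,\bar a\}=\{a,\bar a^*\}=0,\qquad
 \{a,a^*\}=\{\bar a,\bar a^*\}=1,\label{car}\\
 [L,a]=[L,\bar a]=0,\qquad [L,a^*]=\I\bar a,\qquad
 [L,\bar a^*]=-\I a,\label{mixed}\\
 [H,L]=-2L.\label{sl2}
\end{gather}
Together with their adjoints these are the defining relations of the
$*$-algebra $\mathcal U(\mathfrak g)$ of \cite{JSZ}. By a \emph{module} we mean
a finite dimensional Hilbert space $M$ with operators $a,\bar a,L$ that satisfy
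them, where $H=[L^*,L]$.

\subsection{The transversal Lefschetz operator}

Let $M$ be a module and $W=\ker a^*\cap\ker\bar a^*$. By \eqref{car}, $aa^*$
and $\bar a\bar a^*$ are commuting orthogonal projections. The operator $a$
maps $\ker aa^*$ unitarily onto $\Rg(aa^*)$ and commutes with
$\bar a\bar a^*$, and likewise with $a$ and $\bar a$ exchanged. The joint
eigenspaces of the two projections therefore give an orthogonal decomposition
\begin{equation}\label{four}
 M=W\oplus aW\oplus\bar aW\oplus\bar aaW\cong W\otimes\wedge^*\C^2 .
\end{equation}
Here $\wedge^*\C^2$ has the orthonormal basis $1,a,\bar a,\bar aa$, and
$a,\bar a$ act on it by left multiplication. We write $\deg$ for the operator
equal to $0,1,1,2$ on the four summands.

Set $Q=\bar aa$, $L_t=L-\I Q$ and $H_t=[L_t^*,L_t]$. From \eqref{car} we get
$[Q,a^*]=\bar a$ and $[Q,\bar a^*]=-a$. So \eqref{mixed} says precisely that
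$L_t$ commutes with $a,\bar a,a^*,\bar a^*$. Hence $L_t$ and $L_t^*$ act only on
the first factor in \eqref{four}, while $Q$ acts only on the second. Since
$Q^*Q$ and $QQ^*$ project onto $W$ and $\bar aaW$,
\begin{equation}\label{weight}
 H=H_t+[Q^*,Q]=H_t+1-\deg .
\end{equation}
(This corrects a sign in \cite[\S3.1]{JSZ}, which does not affect the theorems
there.) It follows that $[H,L]=[H_t,L_t]-2\I Q$, so \eqref{sl2} is equivalent
to $[H_t,L_t]=-2L_t$. Thus a module is the same thing as a
$*$-representation $(L_t^*,H_t,L_t)$ of $sl_2(\C)$ on $W$, tensored with
$\wedge^*\C^2$.

\subsection{Irreducible modules and their characters}

Let $V_k$ be the irreducible $*$-representation of $sl_2(\C)$ of dimension
$k+1$. Its weights are $k,k-2,\dots,-k$. By the preceding paragraph the
irreducible modules are
\[
 H_k=V_k\otimes\wedge^*\C^2,\qquad k=0,1,2,\dots,
\]
and every module $M$ is an orthogonal sum of these. Let $m_k(M)$ be the
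multiplicity of $H_k$ in $M$, and let $d_r(M)$ be the dimension of the
eigenspace $\{H=m-r\}$. For a module of forms, $d_r$ is the dimension in
degree $r$.

\begin{pro}\label{pro:char}
Let $M$ be a module with $d_r(M)=0$ for $r<0$. Then $m_k(M)=0$ for $k\ge m$.
For $0\le k<m$ and $s=m-1-k$,
\begin{equation}\label{exact}
 m_k(M)=d_s(M)+2\sum_{j=1}^{s}(-1)^jd_{s-j}(M).
\end{equation}
\end{pro}

\begin{proof}
Put $\chi_M(\tau)=\sum_rd_r(M)\tau^r=\tr\tau^{m-H}$. By \eqref{weight},
\[
 \chi_{H_k}(\tau)=\tau^{m-1-k}(1+\tau^2+\dots+\tau^{2k})(1+\tau)^2 .
\]
For $k\ge m$ this contains a negative power of $\tau$, so $H_k$ cannot occur in
$M$. Summing the geometric series and adding over the summands of $M$ gives
\begin{equation}\label{gen}
 \frac{1-\tau}{1+\tau}\,\chi_M(\tau)
 =\sum_{k=0}^{m-1}m_k(M)\bigl(\tau^{m-1-k}-\tau^{m+1+k}\bigr).
\end{equation}
Now use $\frac{1-\tau}{1+\tau}=1+2\sum_{j\ge1}(-\tau)^j$ and compare the
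coefficients of $\tau^s$.
\end{proof}

\subsection{The model module}

On $\wedge^*\C^{2m}$ let $L$, $a$, $\bar a$ be exterior multiplication by
$\omega$, $\I z_1$, $\I\bar z_1$. Again $H=m-r$ in degree $r$, and
\eqref{car}--\eqref{sl2} follow from the Leibniz rule for interior
multiplication. This is the \emph{model representation} of \cite{JSZ}.
In it, $W=\wedge^*\C^{2m-2}$ is the algebra generated by the $z_j,\bar z_j$
with $j\ge2$, and $L_t$ is multiplication by
$\I\sum_{j\ge2}z_j\wedge\bar z_j$.

Its character is $(1+\tau)^{2m}$. By \eqref{gen}, the multiplicity of $H_k$ is
the coefficient of $\tau^{m-1-k}$ in $(1-\tau)(1+\tau)^{2m-1}$, that is,
\begin{equation}\label{model}
 m_k(\wedge^*\C^{2m})=\frac{k+1}{m}\binom{2m}{m-1-k},\qquad 0\le k<m .
\end{equation}

\section{Asymptotic multiplicities in the eigenspaces}\label{sec:mult}

Let $N(\lambda)$ be the number of eigenvalues of $\Delta$ in $[0,\lambda]$,
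counted with multiplicity, and let $N_r(\lambda)$ be the number of those in
$(0,\lambda]$ on $r$-forms. The only asymptotic result we need is the classical
Weyl law, valid on any closed Riemannian manifold of dimension $2m$
(\cite{Ga}, \cite[Ch.~2]{BGV}):
\begin{equation}\label{weyl}
 N_r(\lambda)\sim\binom{2m}{r}\kappa\lambda^m,\qquad
 \kappa=\frac{\operatorname{vol}(X)}{(4\pi)^m\,m!}.
\end{equation}

\begin{theorem}\label{main}
Let $X$ be a compact K\"ahler manifold of complex dimension $m$. For every
$k\ge0$,
\[
 \lim_{\lambda\to\infty}\frac1{N(\lambda)}
 \sum_{0<\lambda'\le\lambda}m_k(\mathcal E_{\lambda'})
 =\frac{m_k(\wedge^*\C^{2m})}{\dim\wedge^*\C^{2m}},
\]
where the sum runs over the distinct eigenvalues of $\Delta$. For $k\ge m$ all
the multiplicities vanish. For $k<m$ the limit equals
$\frac{k+1}{4^m m}\binom{2m}{m-1-k}$.
\end{theorem}

\begin{proof}
Let $M_\lambda=\bigoplus_{0<\lambda'\le\lambda}\mathcal E_{\lambda'}$. Then
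$d_r(M_\lambda)=N_r(\lambda)$, so by \eqref{weyl}
\[
 \frac{d_r(M_\lambda)}{N(\lambda)}\longrightarrow 4^{-m}\binom{2m}{r}
 =\frac{d_r(\wedge^*\C^{2m})}{\dim\wedge^*\C^{2m}} .
\]
By Proposition~\ref{pro:char}, $m_k$ is the same finite linear combination of
the $d_r$ for $M_\lambda$ as for $\wedge^*\C^{2m}$, and it is zero for
$k\ge m$. So the limit relation holds with $m_k$ in place of $d_r$. Its value
is given by \eqref{model}.
\end{proof}

\begin{rem}
The Weyl law \eqref{weyl} holds with remainder $O(\lambda^{m-1/2})$
\cite{Iv}. Since \eqref{exact} is an identity, the error in
Theorem~\ref{main} is $O(\lambda^{-1/2})$.
\end{rem}

\section{Quantum ergodicity for differential forms}

\subsection{A criterion}

Let $F$ be a finite dimensional unitary representation of $U(m)$. Let $E$ be
the associated bundle over $X$ with its Levi-Civita connection, possibly
tensored with a Hermitian line bundle with unitary connection. Let
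$\Delta_E=\nabla^*\nabla+\mathcal R\ge0$, with $\mathcal R$ a self-adjoint
bundle endomorphism.

The line bundle drops out of $\End(E)$ and of its connection. So the principal
symbol $\sigma_A$ of a classical pseudodifferential operator $A$ on $E$,
restricted to $T_1^*X$, is a smooth $U(m-1)$-equivariant function
$U_mX\to\End(F)$. Every such function is the symbol of an operator of any
prescribed order. For a projection $P\in\PsDO^0(X;E)$ with $\sigma_P\ne0$, put
\[
 \omega_P(\sigma_A)=\frac{\int\tr(\sigma_P\sigma_A)\,d\nu}
 {\int\tr\sigma_P\,d\nu}.
\]

Besides the symbol calculus we use two standard facts. First, powers of
$\Delta_E$ are classical pseudodifferential operators whose principal symbols
are the corresponding powers of $|\xi|^2$ \cite{Se}. Second, the local Weyl
law holds (see \cite{LS,St}): if $\Pi_{[0,\lambda]}$ is the spectral projection
of $\Delta_E$ and $R\in\PsDO^0(X;E)$, then
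\begin{equation}\label{local}
 \tr(R\,\Pi_{[0,\lambda]})
 =\kappa\lambda^m\int\tr\sigma_R\,d\nu+o(\lambda^m).
\end{equation}

We also need the symbol of a commutator (compare \cite[\S3]{JS}). If
$B\in\PsDO^{-1}(X;E)$ has symbol $b$, then $\frac\I2[\Delta_E,B]$ has order
zero and symbol
\begin{equation}\label{comm}
 Zb:=\frac{d}{dt}\Big|_{t=0}b\circ\Phi_t .
\end{equation}
To see this, take normal coordinates and a radially parallel trivialization of
$E$ centered at a given point. At that point the first order part of the
symbol of $\Delta_E$ and the $x$-derivatives of $|\xi|^2$ vanish. The
composition formula therefore gives the symbol $\sum_j\xi_j\partial_{x_j}b$.
This is the derivative of $b$ in a parallel frame along the geodesic
$t\mapsto(t\xi,\xi)$, which is $Zb$.

\begin{pro}\label{pro:qe}
Let $P\in\PsDO^0(X;E)$ be an orthogonal projection commuting with $\Delta_E$.
Assume that $\sigma_P$ is constant on $U_mX$ and projects onto an irreducible
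representation of $U(m-1)$. Let $(\phi_j)$ be an orthonormal basis of $\Rg(P)$
with $\Delta_E\phi_j=\lambda_j\phi_j$ and $\lambda_j\nearrow\infty$. If the
$U(m)$-frame flow is ergodic, then for all $A\in\PsDO^0(X;E)$
\begin{equation}\label{qe}
 \frac1N\sum_{j=1}^N
 \bigl|\langle\phi_j,A\phi_j\rangle-\omega_P(\sigma_A)\bigr|\longrightarrow0 .
\end{equation}
\end{pro}

\begin{proof}
Put $f=\sigma_A$ and $\gamma=\omega_P(f)$. The matrix $f_\infty=\int f\,d\nu$
commutes with $U(m-1)$. By Schur's lemma $\sigma_Pf_\infty\sigma_P$ is a
multiple of $\sigma_P$, and taking traces gives
\begin{equation}\label{schur}
 \sigma_P(f_\infty-\gamma)\sigma_P=0 .
\end{equation}
For $T>0$ define the equivariant functions
\[
 f_T=\frac1T\int_0^Tf\circ\Phi_t\,dt,\qquad
 b_T=\int_0^T\Bigl(1-\frac tT\Bigr)f\circ\Phi_t\,dt .
\]
Integration by parts gives $Zb_T=f_T-f$. Choose $B\in\PsDO^{-1}(X;E)$ with
symbol $b_T$ and set
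\[
 R=P\bigl(A-\gamma+\tfrac\I2[\Delta_E,B]\bigr)P .
\]
By \eqref{comm}, $\sigma_R=\sigma_P(f_T-\gamma)\sigma_P$. Since
$\langle\phi_j,[\Delta_E,B]\phi_j\rangle=0$,
\[
 |\langle\phi_j,A\phi_j\rangle-\gamma|
 =|\langle\phi_j,R\phi_j\rangle|\le\|R\phi_j\| .
\]
Applying \eqref{local} to $P$ gives
$N\sim\kappa\rk(\sigma_P)\lambda_N^m$. Applying it to $R^*R$, and using
$\sum_{j\le N}\|R\phi_j\|^2\le\tr(R^*R\,\Pi_{[0,\lambda_N]})$, we obtain
\[
 \limsup_{N\to\infty}\frac1N\sum_{j=1}^N
 |\langle\phi_j,A\phi_j\rangle-\gamma|^2
 \le\frac1{\rk\sigma_P}\int
 \|\sigma_P(f_T-\gamma)\sigma_P\|_{HS}^2\,d\nu .
\]
The left side does not depend on $T$. By the mean ergodic theorem
$f_T\to f_\infty$ in $L^2(\nu)$ as $T\to\infty$, so the right side tends to zero
by \eqref{schur}. The Cauchy--Schwarz inequality now gives \eqref{qe}.
\end{proof}

\subsection{The invariant subspaces}

Irreducibility will come from the following classical fact
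(cf.\ \cite[Exercise 15.30]{FH}). Recall that a form is primitive if it is
orthogonal to the range of $\omega\wedge{}$.

\begin{lem}\label{lem:irr}
The primitive forms in $\wedge^{p,q}\C^{2n}$ make up a representation of
$U(n)$ that is zero or irreducible.
\end{lem}

\begin{proof}
Let $v\ne0$ be a primitive highest weight vector. All weights have entries in
$\{1,0,-1\}$, so the weight of $v$ consists of $r$ ones, then $l$ zeros, then
$s$ minus ones. Hence $v=v_0\wedge\eta$, where
\[
 v_0=z_1\wedge\dots\wedge z_r\wedge\bar z_{n-s+1}\wedge\dots\wedge\bar z_n
\]
and $\eta$ is a homogeneous polynomial of degree $p-r=q-s$ in the
$y_j=z_j\wedge\bar z_j$ with $r<j\le r+l$. For the group $U(l)$ acting on these
indices, $v$ is a highest weight vector of weight zero, and so is invariant.
In particular $\eta$ is symmetric. As $y_j^2=0$, it is a multiple of
$(\sum y_j)^{p-r}$, and so $v$ is a multiple of $\omega^{p-r}\wedge v_0$.
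Primitivity forces $r=p$ and $s=q$. Thus there is at most one line of highest
weight vectors.
\end{proof}

For $c\in\{1,a,\bar a,\bar aa\}$ let $P_c$ be the operator that projects onto
$cW$ in each positive eigenspace and vanishes on harmonic forms. It is the
product of one of $aa^*,a^*a$ with one of $\bar a\bar a^*,\bar a^*\bar a$.
These four operators are called $P_2,P_3,P_4,P_1$, respectively, in \cite{JSZ}.
Let $\pi_{p,q}$ project onto the $(p,q)$-forms, and let $P_{p,q,k}$ project onto
$L_t^k(\ker L_t^*\cap\Rg\pi_{p-k,q-k})$. Since $P_c$ commutes with $L_t$,
$L_t^*$ and the bigrading, $P_{p,q,k}P_c$ is an orthogonal projection.

\begin{theorem}\label{thm:forms}
Let $P=P_{p,q,k}P_c$ with $0\le k\le\min(p,q)$, and let $(\phi_j)$ be an
orthonormal basis of $\Rg(P)$ with $\Delta\phi_j=\lambda_j\phi_j$ and
$\lambda_j\nearrow\infty$. If the $U(m)$-frame flow is ergodic, then \eqref{qe}
holds for all $A\in\PsDO^0(X;\wedge^{p,q}X)$.
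\end{theorem}

\begin{proof}
Take $E=\wedge^*X$ and extend $A$ by zero. By the Weitzenb\"ock formula
$\Delta$ has the required form. It remains to check the hypotheses of
Proposition~\ref{pro:qe} on $P$.

Work in a positive eigenspace or in the model. On the $(p,q)$-forms in $cW$,
\eqref{weight} shows that $H_t$ is the scalar $h=m-1-p-q+\deg c$. By $sl_2$
theory this space is the direct sum of the spaces
\[
 Y_j=L_t^j\bigl(\ker L_t^*\cap cW\cap\Rg\pi_{p-j,q-j}\bigr),
 \qquad\max(0,-h)\le j\le m,
\]
and $L_tL_t^*=j(h+j+1)$ on $Y_j$. These numbers increase strictly with $j$ in
the indicated range. Choose a polynomial $\theta$ that equals $1$ at the number
with $j=k$ and $0$ at the others; if $k<-h$, then $Y_k=0$ and we take
$\theta=0$. The projection onto $Y_k$ is
\[
 P=\theta(L_tL_t^*)\,P_c\,\pi_{p,q},
\]
with the same $\theta$ in all eigenspaces and in the model.

Thus $P$ is a polynomial in $a,\bar a,L,\pi_{p,q}$ and their adjoints. These
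operators have order zero and commute with $\Delta$. Their symbols are the
constant model operators, because $\sqrt2\,\partial$ has symbol
$\I\sqrt2\,\xi^{1,0}\wedge{}=\I z_1\wedge{}$, and similarly for $\bar\partial$.
So $P\in\PsDO^0$, and $\sigma_P$ is the constant projection onto $Y_k$ in the
model. There $Y_k$ is the image, under the $U(m-1)$-equivariant map $cL_t^k$,
of the primitive forms of one bidegree in $\wedge^*\C^{2m-2}$. By
Lemma~\ref{lem:irr} it is zero or irreducible. If it were zero, $P$ would be a
compact projection, which is impossible since $\Rg(P)$ has infinite dimension.
\end{proof}

\begin{cor}
If the $U(m)$-frame flow is ergodic, then \eqref{qe} holds for every
orthonormal eigenbasis, with $\lambda_j\nearrow\infty$, of the space of
primitive co-closed $(p,q)$-forms. Here $P$ is the projection onto that space.
\end{cor}

\begin{proof}
A $(p,q)$-form in a positive eigenspace is co-closed exactly when it lies in
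$W$, and $L_t^*=L^*$ on $W$. Up to finitely many harmonic forms this is
therefore the case $k=0$, $c=1$ of the theorem.
\end{proof}

\section{Quantum ergodicity for Spin$^{\C}$-Dirac operators}

Let $\mathcal L$ be a Hermitian holomorphic line bundle,
$S=\wedge^{0,*}X\otimes\mathcal L$, and
$D=\sqrt2(\bar\partial+\bar\partial^*)$. As $X$ is K\"ahler, the Lichnerowicz
formula gives $D^2=\nabla^*\nabla+\mathcal R$, where $\nabla$ is the product of
the Levi-Civita and Chern connections \cite[\S\S3.5, 3.6]{BGV}. For
$1\le k\le m$ let $\Pi_k$ be the orthogonal projection onto the closure of
\[
 \bar\partial\,C^\infty(X;\wedge^{0,k-1}X\otimes\mathcal L)\oplus
 \bar\partial^*C^\infty(X;\wedge^{0,k}X\otimes\mathcal L).
\]
The operator $D$ maps each summand into the other and so commutes with $\Pi_k$.

\begin{theorem}\label{thm:dirac}
Let $P=\frac12(1+\sign D)\Pi_k$, and let $(\phi_j)$ be an orthonormal basis of
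$\Rg(P)$ with $D\phi_j=\lambda_j\phi_j$ and $\lambda_j\nearrow\infty$. If the
$U(m)$-frame flow is ergodic, then \eqref{qe} holds for all
$A\in\PsDO^0(X;S)$.
\end{theorem}

\begin{proof}
Put $\bar a=\sqrt2\,|D|^{-1}\bar\partial$. This operator has order zero,
commutes with $D^2$, and has the constant symbol $\I\bar z_1\wedge{}$. We have
\[
 \sign D=\bar a+\bar a^*,\qquad
 \Pi_k=\bar a\bar a^*\pi_{0,k}+\bar a^*\bar a\,\pi_{0,k-1}.
\]
Hence $P$ is a pseudodifferential projection with constant symbol. In the
model, $\Pi_k$ projects onto $Y\oplus\bar aY$ with
$Y=\wedge^{0,k-1}\C^{2m-2}$, and $\bar a+\bar a^*$ exchanges $v\in Y$ with
$\bar av$. So $\sigma_P$ has range $(1+\bar a)Y$, which is isomorphic to $Y$ as
a representation of $U(m-1)$. The space $Y$ is non-zero and consists of
primitive forms, so it is irreducible by Lemma~\ref{lem:irr}. Now apply
Proposition~\ref{pro:qe} with $\Delta_E=D^2$.
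\end{proof}

Replacing $D$ by $-D$ gives the same result on the negative spectral subspace.
Since $\omega_P(\sigma_{\Pi_l})=\delta_{kl}$, the $m$ limit states in
Theorem~\ref{thm:dirac} are distinct. For $m>1$ the restriction to the range
of $\Pi_k$ therefore cannot be dropped, as was observed in \cite{JSZ}.

\end{document}
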